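\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The cost of controlling open quantum system dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how often a $d$-level system must interact with a one-qubit measuring apparatus in order to follow a prescribed open-system evolution under feedback. At any fixed accuracy, $O(d)$ elementary interactions suffice. This is optimal, and removes a factor $\log d$ from the best known constructions. Exact control, by contrast, requires order $d\log d$. For $n$ qubits and one ancilla, the gate count at fixed accuracy falls from $O(n4^n)$ to $O(4^n)$, while exact control needs $\Omega(n4^n)$ gates with any number of ancillas. For unital evolutions, the number of ``Yes-No'' measurements depends on the accuracy alone.
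\end{abstract}

\maketitle

Measurement and feedback make a small set of control operations universal. Lloyd and Viola showed that coherent control, together with a repeated Yes-No measurement made through one auxiliary qubit, can produce every open-system evolution of a $d$-level system \cite{lv}. Later work has addressed the cost. Andersson and Oi arranged the measurements in a binary tree \cite{ao}, and Shen {\it et al.} \cite{shen} and Iten, Colbeck, and Christandl \cite{iten} used such trees for arbitrary channels. The tree has order $\log d$ levels, each about as expensive as a general unitary transformation. For $n$ qubits it takes $2n4^n$ controlled-NOT (CNOT) gates to leading order, against a lower bound of $4^n/6$ \cite{iten}. To our knowledge this gap has remained open, and a recent extension to qudits uses the same construction \cite{jiang}. In a different direction, Kotowski and Kotowski showed that a unital channel can be simulated exactly, with constant success probability, using order $\log\log d$ ancilla qubits, and that this is optimal \cite{kk}. They list approximate simulation, and the simulation of measurements with their back-action, as open problems.

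This Letter settles when the logarithmic factor is needed. Let $m(d,\eps)$ be the number of applications of the elementary coupling of Ref.~\cite{lv} required to enact the hardest generalized measurement, back-action included, with error $\eps$. We show that for $0\le\eps\le1/2$,
\begin{equation}
c\,d\,\min\{\log d,\ \eps^{-1/2}\}\ \le\ m(d,\eps)\ \le\ C\,d\,\min\{\log d,\ \eps^{-3}\},
\label{main}
\end{equation}
where $c,C>0$ are absolute constants. The upper bound covers every channel as well. The same protocol uses a nearly optimal number of Yes-No measurements for each individual channel. Finally, we close the gap of Ref.~\cite{iten} for exact implementation.

We begin with the model and the tree construction. A system $S$ of dimension $d\ge2$ is coupled to an apparatus $M$ consisting of one qubit. Unitary transformations of $S$ alone and of $M$ alone are free. The only interaction is a {\sl pulse}
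\begin{equation}
\exp(-i\theta\,P\otimes\sigma_x),
\end{equation}
where $P$ projects onto a pure state of $S$. Coherent control turns one fixed $P$ into any other. A {\sl readout} measures $M$ in the basis $|0\rangle,|1\rangle$, and discarding $M$ counts as a readout. A protocol is a finite sequence of these operations, each of which may depend on earlier readouts and on coin tosses. Its cost is that of its most expensive run. The model is that of Ref.~\cite{lv}, except that $M$ may be rotated. Our protocol uses this freedom only to prepare one fixed state of $M$.

The target is specified by Kraus operators with $\sum_kA_k^\dagger A_k=1$. It is either the {\sl channel} $\Phi(\rho)=\sum_kA_k\rho A_k^\dagger$, or the {\sl measurement}
\begin{equation}
\mathcal A(\rho)=\sum_kA_k\rho A_k^\dagger\otimes|k\rangle\langle k| ,
\end{equation}
in which $k$ is reported. A protocol for $\mathcal A$ gives one for $\Phi$ by forgetting $k$. Errors are measured in the diamond norm $\|\cdot\|_\diamond$, the largest trace-norm difference of outputs over all inputs, including those entangled with a reference. We write $\|\cdot\|$ for the operator norm, and a scalar stands for that multiple of the identity.

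Let $Y$ be Hermitian with $\|Y\|\le1$. Prepare $M$ in $e^{-i\pi\sigma_x/4}|0\rangle$. For each vector of an eigenbasis of $Y$ with eigenvalue $y\ne0$, apply a pulse along that vector with $\theta=\frac12\arcsin y$. These pulses commute, and $\sin^2(\theta+\pi/4)=(1+y)/2$. A readout therefore realizes, up to phases, the Kraus operators
\begin{equation}
\sqrt{(1\pm Y)/2},\qquad\text{at a cost of }\operatorname{rank}Y\text{ pulses}.
\label{yesno}
\end{equation}
A tree of such measurements, followed by a unitary, realizes any $2^h$ Kraus operators with $h$ readouts \cite{ao,shen}. Every channel is a mixture of channels with at most $d$ Kraus operators \cite{choi}. Every measurement is a mixture of measurements with at most $d^2$ outcomes, because the vertices of the polytope $\{w_k\ge0:\sum_kw_kA_k^\dagger A_k=1\}$ have at most $d^2$ nonzero coordinates. So $d\lceil\log_2d\rceil$ pulses suffice for an exact channel, and $d\lceil2\log_2d\rceil$ for an exact measurement.

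To do better, we perform only a low-rank part of each measurement in the tree. Two ingredients are borrowed. Random sampling of Kraus operators is familiar from measurement compression and channel approximation \cite{winter,lw,kk}. Truncation at a level proportional to the sample size comes from classical proofs of the law of large numbers \cite{feller}. The new step is a recursion that makes the omitted parts add in quadrature, although they do not commute.

Discard any zero $A_k$, and put
\begin{equation}
p_k=\tr(A_k^\dagger A_k)/d,\qquad B_k=A_k/\sqrt{p_k},\qquad X_k=B_k^\dagger B_k .
\end{equation}
If $k$ is drawn with probability $p_k$, the positive random operator $X=X_k$ satisfies $\tr X=d$ and $\E X=1$. Define
\begin{equation}
\nu=\max\{1,\ \|\E(X-1)^2\|\}\le d .
\end{equation}
Given $0<\eps\le1$, let $\delta=\eps/4$, and let $K$ and $N$ be the smallest powers of two with
\begin{equation}
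K\ge2^9/\eps^3,\qquad N\ge64\,\nu/\eps^2 .
\label{parameters}
\end{equation}
The controller first draws $k_1,\dots,k_N$ independently. We abbreviate $B_{k_j},X_{k_j}$ to $B_j,X_j$. Repeated halving of $\{1,\dots,N\}$ gives a binary tree whose nodes are blocks of indices. For a block $w$ of size $s$, let $E_w=s^{-1}\sum_{j\in w}X_j$.

For $s\ge2$, call the two halves $w+$ and $w-$, and let $\sigma_j=\pm1$ for $j\in w\pm$. Split $X_j=X_j^>+X_j^\le$ into its spectral parts with eigenvalues above, and at most, $s/K$. Then
\begin{equation}
E_{w\pm}=E_w\pm(\Delta_w^>+\Delta_w^\le),\qquad
\Delta_w^>=\frac1s\sum_{j\in w}\sigma_jX_j^>,\qquad
\Delta_w^\le=\frac1s\sum_{j\in w}\sigma_jX_j^\le .
\label{split}
\end{equation}
Moreover $E_w\pm\Delta_w^>\ge0$, since this operator is the average of the positive terms $X_j^\le+(1\pm\sigma_j)X_j^>$.

Two estimates govern the protocol. In both, $s$ runs over $2,4,\dots,N$, and $w_s$ is any fixed block of size $s$. First, the signs sum to zero and the samples are independent, so
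$\E(\Delta^\le_{w_s})^2=s^{-1}\E(X^\le-\E X^\le)^2\le s^{-1}\E(X^\le)^2$.
An eigenvalue $x$ of $X$ contributes $\sum_{s\ge Kx}x^2/s\le2x/K$ to the sum over $s$. Hence
\begin{equation}
\sum_s\E\,(\Delta_{w_s}^\le)^2\le\frac2K\,\E X=\frac2K .
\label{variance}
\end{equation}
Second, let $r_s(X)$ count the eigenvalues of $X$ above $s/K$. An eigenvalue $x$ contributes $\sum_{s<Kx}s\le2Kx$ to $\sum_ss\,r_s(X)$. Since $\tr X=d$,
\begin{equation}
\sum_ss\,r_s(X)\le2Kd,\qquad r_s(X)\le d\min\{1,K/s\}.
\label{rank}
\end{equation}
Thus the parts $\Delta^\le$ are small and the parts $\Delta^>$ have low rank, even when summed over the whole depth of the tree.

Now assign to each node an operator $Z_w$ obeying
\begin{equation}
Z_w^\dagger Z_w\ge E_w+\delta .
\label{dominate}
\end{equation}
At the root, denoted $o$, take
\begin{equation}
Z_o=\sqrt{1+\delta}+\frac{E_o-1}{2\sqrt{1+\delta}} .
\end{equation}
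Its square is $E_o+\delta$ plus a positive term. Suppose that $Z=Z_w$ obeys (\ref{dominate}). Then $Z$ is invertible and $Z^\dagger Z\pm\Delta^>_w\ge\delta$. We may therefore define
\begin{equation}
Y_w=(Z^\dagger)^{-1}\Delta_w^>Z^{-1},\qquad b_\pm=\sqrt{1\pm Y_w}>0,
\end{equation}
\begin{equation}
D_\pm=\pm\tfrac12\,b_\pm^{-1}(Z^\dagger)^{-1}\Delta_w^\le,\qquad Z_{w\pm}=b_\pm Z+D_\pm .
\label{recursion}
\end{equation}
Multiplying out gives
\begin{equation}
Z_{w\pm}^\dagger Z_{w\pm}=Z^\dagger Z\pm\Delta_w^>\pm\Delta_w^\le+D_\pm^\dagger D_\pm .
\end{equation}
By (\ref{split}), both children obey (\ref{dominate}). The corrections satisfy
\begin{equation}
b_+D_++b_-D_-=0,\qquad
D_\pm^\dagger D_\pm=\tfrac14\Delta_w^\le(Z^\dagger Z\pm\Delta_w^>)^{-1}\Delta_w^\le\le\frac{(\Delta_w^\le)^2}{4\delta}.
\label{corrections}
\end{equation}

The protocol starts at the root. At node $w$ it makes the measurement (\ref{yesno}) with $Y=Y_w$, and moves to $w\pm$ according to the result. At leaf $j$, the operator $C_j=B_jZ_j^{-1}$ is a contraction by (\ref{dominate}). Write its polar decomposition as $C_j=U_j|C_j|$, and make one more measurement, with $Y=2|C_j|^2-1$. If the result corresponds to $|C_j|$, apply $U_j$, report $k_j$, and call the run successful. Otherwise the run fails. It also fails, and stops, if its next measurement in the tree would bring the pulse count above $4Kd$. A failed run reports an arbitrary outcome.

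To bound the error, let $\tilde Z_o=\sqrt{1+\delta}$ and $\tilde Z_{w\pm}=b_\pm\tilde Z_w$. Up to normalization, $\tilde Z_w$ is the operator actually applied on the way to $w$. The difference $R_w=Z_w-\tilde Z_w$ obeys $R_{w\pm}=b_\pm R_w+D_\pm$. Because $b_+^2+b_-^2=2$, and the cross terms cancel by (\ref{corrections}),
\begin{equation}
\tfrac12\sum_\pm R_{w\pm}^\dagger R_{w\pm}=R_w^\dagger R_w+\tfrac12\sum_\pm D_\pm^\dagger D_\pm .
\end{equation}
At the root, $\E R_o^\dagger R_o\le\nu/4N$. Summing over levels and using (\ref{variance}), we obtain the operator inequality
\begin{equation}
\E\,\frac1N\sum_jR_j^\dagger R_j\ \le\ \eta:=\frac{\nu}{4N}+\frac1{2\delta K}\ \le\ \frac{\eps^2}{128}.
\label{eta}
\end{equation}

Next consider the pulse limit. Call leaf $j$ {\sl good} if the path to it costs at most $4Kd$ pulses. If $w_s$ is its ancestor of size $s$, then $\operatorname{rank}Y_{w_s}\le\sum_{i\in w_s}r_s(X_i)$. By (\ref{rank}), the terms with $i=j$ total at most $Kd$. The others total $Q=\sum_sQ_s$, where $Q_s=\sum_{i\in w_s,\,i\ne j}r_s(X_i)$, and $Q$ is independent of $k_j$. Again by (\ref{rank}), $\E Q\le2Kd$ and $\operatorname{Var}Q_s\le d\min\{1,K/s\}\,\E Q_s$. Adding standard deviations and applying the Cauchy--Schwarz inequality gives $\operatorname{Var}Q\le2Kd^2(\log_2K+1)$. Chebyshev's inequality then shows that, whatever the value of $k_j$, leaf $j$ fails to be good with probability at most
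\begin{equation}
\beta:=2(\log_2K+1)/K\le\eps/16 .
\end{equation}

The target can be written as $\mathcal A(\rho)=\E N^{-1}\sum_jB_j\rho B_j^\dagger\otimes|k_j\rangle\langle k_j|$. Dropping the leaves that are not good removes a completely positive map of diamond norm at most $\beta\|\E X\|=\beta$. At a good leaf, the Kraus operator of a successful run is
\begin{equation}
\frac{C_j\tilde Z_j}{\sqrt{N(1+\delta)}}=\frac{B_j-C_jR_j}{\sqrt{N(1+\delta)}} .
\label{success}
\end{equation}
Stack the operators $B_j/\sqrt N$, over all samples and good leaves, into one column $V$, weighting each by the square root of the probability of its sample. Stack the operators (\ref{success}) into $\tilde V$ in the same way. Both columns are contractions, and (\ref{eta}) gives $\|V-\tilde V\|\le\delta/2+\sqrt\eta$. The maps they define differ by at most twice this amount in diamond norm. So the successful part of the protocol is within $\beta+\delta+2\sqrt\eta$ of $\mathcal A$. The same number then bounds the failure probability for every input, and the total error is at most $2(\beta+\delta+2\sqrt\eta)<\eps$.

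In summary, every measurement, and hence every channel, can be enacted with error at most $\eps$ by a protocol that on every run uses at most
\begin{equation}
(2^{12}\eps^{-3}+1)\,d\ \text{ pulses}\qquad\text{and}\qquad\log_2(\nu/\eps^2)+8\ \text{ readouts}.
\label{upper}
\end{equation}
Together with the exact tree, this proves the upper bound in (\ref{main}).

The saving carries over to circuits. For $d=2^n$, a pulse consists of undoing a state preparation, rotating $M$ conditionally on $|0\cdots0\rangle$, and redoing the preparation. Each step takes $O(2^n)$ CNOT and one-qubit gates \cite{sbm}. The only other operation on $S$ is the final $U_j$, which takes $O(4^n)$ gates \cite{sbm}. Thus $O(4^n/\eps^3)$ gates and one ancilla suffice for any channel or measurement on $n$ qubits.

For a channel, the freedom in the Kraus operators can be used to reduce $\nu$. Start from operators $A_1,\dots,A_r$ with $\tr A_a^\dagger A_b=0$ for $a\ne b$. The $4^r$ operators $2^{-r}\sum_ag_aA_a$, with $g_a\in\{\pm1,\pm i\}$, describe the same channel. They have equal weights $p_g$, and $B_g=\sum_ag_aA_a$. Averaging over the phases gives
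\begin{equation}
\E(X-1)^2=\sum_{a\ne b}A_a^\dagger A_bA_b^\dagger A_a\le\sum_aA_a^\dagger\,\Phi(1)\,A_a\le\|\Phi(1)\| .
\end{equation}
Since $\tr\Phi(1)=d$, we have $\|\Phi(1)\|\ge1$, and so $\nu\le\|\Phi(1)\|$.

Conversely, suppose that a protocol makes at most $t$ readouts. For fixed coin tosses it has at most $2^t$ Kraus operators, each a contraction. The channel $\Psi$ that it enacts therefore has $\Psi(1)\le2^t$. Let $\kappa_\eps$ be the minimum of $\|\Psi(1)\|$ over channels within $\eps$ of $\Phi$. Apply (\ref{upper}) with error $\eps/2$ to the channel attaining $\kappa_{\eps/2}$. We find that the least number $t(\Phi,\eps)$ of readouts needed for $\Phi$ satisfies
\begin{equation}
\log_2\kappa_\eps\ \le\ t(\Phi,\eps)\ \le\ \log_2\kappa_{\eps/2}+2\log_2(1/\eps)+10 .
\label{readouts}
\end{equation}
The quantity $\log_2\|\Phi(1)\|$ is known as a thermodynamic work cost of the process \cite{faist}. Equation (\ref{readouts}) says that its smoothed value also fixes the number of Yes-No measurements, up to a term that depends only on the accuracy.

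In particular, by (\ref{upper}) a unital channel needs only $2\log_2(1/\eps)+8$ readouts in any dimension. It is within $\eps$ of a mixture of channels with at most $256/\eps^2$ Kraus operators. The dependence on $d$ found in Ref.~\cite{kk} thus disappears once a small error is allowed. A similar statement holds for a Lindblad evolution $\Lambda_\tau$ with operators $L_k$. If $\sum_k[L_k,L_k^\dagger]\le\gamma$, then $\frac{d}{d\tau}\Lambda_\tau(1)\le\gamma\Lambda_\tau(1)$, and so $\Lambda_\tau(1)\le e^{\gamma\tau}$. Evolution for a time $\tau$ therefore needs at most $\gamma\tau/\ln2+2\log_2(1/\eps)+8$ readouts, however many $L_k$ there are.

We turn to lower bounds on the number of pulses. Toss all coins at the start, so that afterward the protocol branches only at readouts. To each node $u$ of its tree belongs the Kraus operator $F_u$ applied so far, and the effect $G_u=F_u^\dagger F_u$. The effect of a node is the sum of those of its children. A {\sl cut} is a set of nodes that every run meets exactly once. We write $\lambda_1\ge\lambda_2\ge\cdots$ for eigenvalues.

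Consider a cut of the subtree below $u$, whose nodes $v$ are reached with at most $m$ further pulses. On the path to $v$ there is a subspace of states of $S$, of codimension at most $m$, on which every pulse acts trivially. On that subspace $M$ evolves by itself, and $S$ undergoes a unitary multiplied by an amplitude $c_v$. These are the amplitudes of the protocol with its pulses deleted, so $\sum_v|c_v|^2=1$. The min-max principle gives
\begin{equation}
\lambda_i(G_v)\ge|c_v|^2\,\lambda_{i+m}(G_u).
\label{interlace}
\end{equation}

The same observation applies to the leaves $\ell$ of a whole protocol with $m$ pulses. It shows that $F_\ell F_\ell^\dagger$ is at least $|c_\ell|^2$ times a projector of rank $d-m$. A maximally mixed input then ends up orthogonal to any given pure state with probability at least $(d-m-1)/d$. Resetting $S$ to a pure state with error $\eps$ therefore requires
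\begin{equation}
m\ge(1-\eps/2)\,d-1 .
\label{reset}
\end{equation}
So the linear growth in (\ref{upper}) is optimal, even for channels.

The rest of (\ref{main}) follows from an explicit measurement built on the St.~Petersburg distribution \cite{feller}. Let $q=2^h$ with $h\ge4$, let $d=q^2$, and label a basis by pairs $(y,z)$ from the field with $q$ elements. Let $f$ be a function on the field that takes the value $2^i/h$ at $q/2^i$ points, for $i=1,\dots,h$, and vanishes at the remaining point. Its mean is $1$. For each field element $k$, let $X_k$ be diagonal, with entry $f(ky+z)$ if $y\ne0$ and entry $1$ if $y=0$. Then $\tr X_k=d$, and the operators $A_k=\sqrt{X_k/q}$ form a measurement.

Every average $\sum_k\mu_kX_k$, with $\mu$ a probability vector, has a nearly flat spectrum. For uniformly random $(y,z)$, the variables $\xi_k=\mu_kf(ky+z)$ are pairwise independent. Summing geometric series gives
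\begin{equation}
\Pr(\xi_k>64/h)\le\mu_k/32,\qquad \E[\xi_k^2;\ \xi_k\le64/h]\le128\,\mu_k/h^2 .
\end{equation}
Apply Chebyshev's inequality to the truncated sum. Except with probability $1/32+1/32$, the sum $\sum_k\xi_k$ lies within $64/h$ of a constant. The states with $y=0$ make up a further fraction $1/q\le1/16$. Hence all but $d/8$ eigenvalues of $\sum_k\mu_kX_k$ lie in an interval of length $128/h$. For a single $X_k$, all but $d/8$ eigenvalues are at most $64/h$.

Suppose that a protocol enacts this measurement with error $\eps$, and that leaf $\ell$ reports $k$. Write $F_\ell=\alpha_\ell A_k+J_\ell$, with $\tr A_k^\dagger J_\ell=0$. Apply the protocol to half of a maximally entangled state, and test for the pure state that the reported outcome should produce. The target always passes this test, so $\sum_\ell\|J_\ell\|_2^2\le\eps d/2$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Put $\hat G_\ell=|\alpha_\ell|^2A_k^\dagger A_k$, and let $\hat G_u$ be the sum of these operators over the leaves below $u$. We have $\|G_\ell-\hat G_\ell\|_1\le2\|J_\ell\|_2\|F_\ell\|_2$ and $\sum_\ell\|F_\ell\|_2^2=d$. On any cut, therefore,
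\begin{equation}
\sum_u\|G_u-\hat G_u\|_1\le\sqrt{2\eps}\,d,\qquad\sum_u\tr\hat G_u\le d .
\end{equation}

Each $\hat G_u$ is $\tr\hat G_u/d$ times an average of the $X_k$. Weyl's inequality, $\lambda_{i+j-1}(G+G')\le\lambda_i(G)+\lambda_j(G')$, gives
\begin{equation}
\lambda_{d/4}(G_u)\le\lambda_{d/8+1}(\hat G_u)+\tfrac8d\|G_u-\hat G_u\|_1,\qquad
\lambda_{3d/4}(G_u)\ge\lambda_{7d/8}(\hat G_u)-\tfrac8d\|G_u-\hat G_u\|_1 .
\end{equation}
With $g=128/h+16\sqrt{2\eps}$, it follows that
\begin{equation}
\sum_{u\in\text{cut}}\big[\lambda_{d/4}(G_u)-\lambda_{3d/4}(G_u)\big]\le g,\qquad
\sum_{\ell}\lambda_{d/4}(G_\ell)\le g .
\label{flat}
\end{equation}

Divide each run into stages. A stage ends at the first readout by which it has used more than $d/4$ pulses, or at a leaf. Consider a stage that starts at $u$. Let $v$ range over the last nodes of its runs that are reached with at most $d/4$ pulses. By (\ref{interlace}), $\sum_v\lambda_{d/2}(G_v)\ge\lambda_{3d/4}(G_u)$. If $v$ is a leaf, the stage ends there, and $\lambda_{d/4}(G_v)\ge\lambda_{d/2}(G_v)$. Otherwise it ends at the two children $v_0,v_1$, and Weyl's inequality gives $\lambda_{d/4}(G_{v_0})+\lambda_{d/4}(G_{v_1})\ge\lambda_{d/2}(G_v)$.

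By (\ref{flat}), the sum of $\lambda_{d/4}(G_u)$ over the current cut thus falls by at most $g$ per stage. It equals $1$ after the coin tosses and is at most $g$ at the leaves. A protocol with $m$ pulses has at most $4m/d+1$ stages, so
\begin{equation}
m\ge\frac d4\Big(\frac1g-2\Big).
\end{equation}
For any other $d\ge256$, place the example on a subspace of dimension $q^2>d/4$ and restrict the inputs to it. When $1/g<4$ or $d<256$, the minimum on the left of (\ref{main}) is bounded, and (\ref{reset}) applies instead. This completes the proof of (\ref{main}).

It remains to show that exact control costs the logarithm even when no outcome is reported, and even with many ancillas. Parameter counts of the kind used in Ref.~\cite{iten} give only order $d^2$ parameters per run. The extra factor arises because a single run must pass through $\log_2d$ independent effects, each constrained by the channel.

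Let $h=\lfloor\log_2d\rfloor$ and $r=2^h$. The tuples $(A_1,\dots,A_r)$ with $\sum_aA_a^\dagger A_a=1$ form a manifold of real dimension $(2r-1)d^2$, and almost all of them are linearly independent. Suppose that a protocol enacts the channel of such a tuple exactly. Read out all discarded qubits at the end, one at a time, and regard the coin tosses as binary branchings too. Two Kraus representations of a channel are related by an isometry \cite{choi}, so $F_\ell=\sum_ac_{\ell a}A_a$ with $\sum_\ell c_{\ell a}^*c_{\ell b}=\delta_{ab}$. Consequently
\begin{equation}
G_u=\sum_{a,b}x^u_{ab}A_a^\dagger A_b,\qquad x^u_{ab}=\sum_{\ell\text{ below }u}c_{\ell a}^*c_{\ell b}.
\label{effects}
\end{equation}

The positive matrix $x^u$ has rank $r$ at the root and rank at most one at a leaf, and it is the sum of the matrices of the two children. Follow the child of larger rank, so that the rank at worst halves at each step. For $i=0,\dots,h$, let $u_i$ be the first node on this path with rank at most $r/2^i$. Its rank $r_i$ exceeds $r/2^{i+1}$. Hence $r=r_0>r_1>\dots>r_h=1$, and the supports of these matrices are nested.

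After a unitary change of the Kraus operators, which takes $r^2$ parameters, $x^{u_i}$ is a positive definite matrix on the first $r_i$ indices. The matrices with $i\ge1$ take at most $\sum_{i\ge1}r^2/4^i\le r^2/3$ further parameters. Completing the square in (\ref{effects}) gives
\begin{equation}
G_{u_i}=T_i^\dagger T_i+(\text{terms containing only }A_a,\ a<r_i),\qquad
T_i=\alpha_iA_{r_i}+\sum_{a<r_i}\alpha_{ia}A_a ,
\end{equation}
where $\alpha_i>0$ and the coefficients depend only on $x^{u_i}$. Given $G_{u_i}$, $x^{u_i}$ and the earlier Kraus operators, $A_{r_i}$ is thus fixed by the unitary polar factor of $T_i$. It takes $d^2$ real parameters instead of $2d^2$, and this happens for $h+1$ different operators.

Suppose that $p$ real parameters of the run determine $G_{u_1},\dots,G_{u_h}$ up to positive factors, which can be absorbed in the $x^{u_i}$. Then the tuple is determined by at most $2rd^2-(h+1)d^2+\frac43r^2+p$ parameters and by a discrete layout. All maps involved are semialgebraic, so they cannot increase dimension \cite{bcr}, and there are only countably many layouts. Comparing with $(2r-1)d^2$, we conclude that outside a set of tuples of measure zero,
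\begin{equation}
p\ge\big(\lfloor\log_2d\rfloor-\tfrac43\big)\,d^2 .
\label{count}
\end{equation}

To count $p$, take first a circuit on $n$ qubits with any number of ancillas, free one-qubit gates and readouts, and feedback. On each wire, the operations between consecutive CNOTs of a run multiply, up to a scalar, to a unitary or to an operator $|\phi\rangle\langle\chi|$. This takes at most four parameters. An unfinished stretch enters $G_{u_i}$ only as a multiple of $1$ or of $|\chi\rangle\langle\chi|$, with the same $\chi$, so it needs no new ones. For the same reason the last stretch of a wire needs only two parameters. So does the first stretch of an ancilla wire, which merely prepares a state. Ancillas untouched by CNOTs contribute only scalars. A run with $\mathcal N$ CNOTs therefore has $p\le8\mathcal N+2n$.

For a run with $m$ pulses, absorb the unitaries on $S$ into the projectors $P$. Each pulse then has $2d-1$ parameters, and the wire of $M$ has $4m$ in all, so $p\le(2d+3)m$. By (\ref{count}), almost every channel with $2^{\lfloor\log_2d\rfloor}$ Kraus operators requires, in the respective models,
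\begin{equation}
\mathcal N\ge\frac{(n-\frac43)\,4^n-2n}{8},\qquad
m\ge\frac{(\lfloor\log_2d\rfloor-\frac43)\,d^2}{2d+3}.
\end{equation}
The first bound matches the circuits of Ref.~\cite{iten} up to a constant factor. The second is, to leading order, half the cost of the exact tree.

In conclusion, a single Yes-No measurement with feedback can enact any open-system evolution to a fixed accuracy using order $d$ elementary interactions, no more than it takes to reset the system. Exact control costs order $d\log d$ interactions, or order $n4^n$ gates, and for that task the binary tree is optimal up to constants. For measurements, Eq.~(\ref{main}) shows that removing the logarithm necessarily brings in a power of $1/\eps$. The exponent lies between $1/2$ and $3$, and we have not determined it. Nor do we claim that the approximate gate count is optimal. The constant in (\ref{upper}) is large, so for general evolutions the saving in pulses is asymptotic, and we have not counted the classical computation of the controls. For unital evolutions, the readout count $2\log_2(1/\eps)+8$ beats the depth $n$ of the exact tree at moderate sizes.

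\end{document}
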